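\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}\newcommand{\cZ}{\mathcal Z}\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\sinc}{sinc}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Overcrowding of common zeros and critical points]{Overcrowding and large deviations for common zeros and critical points of random analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

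\begin{abstract}
We determine the order of the overcrowding probability for the common zeros of $m$ random analytic functions of $m$ variables, and for the critical points of one such function. A fixed ball contains at least $N$ of these points with probability $\exp(-\Theta(N^{1+1/m}\log N))$. In particular, their number has all exponential moments. We then show that their number in a large ball is exponentially concentrated, with the volume as speed. The setting includes the Bargmann--Fock field and band-limited fields in every dimension. Finally, we treat random entire maps of $\C^m$, where the upper bound holds for general coefficients with bounded densities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Zeros of random analytic maps}
A basic question about a random function is how unlikely it is to have far more zeros than expected. In one variable much is known. By the method of Offord \cite{Off}, in the form given by Sodin \cite{So}, the number of zeros of any Gaussian analytic function in a compact set has an exponential tail. For the Gaussian entire function, Krishnapur \cite{Kr} showed that a fixed disc contains at least $N$ zeros with probability $\exp(-(\frac12+o(1))N^2\log N)$. For stationary processes on the line, Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ} proved exponential concentration of the number of zeros, and Priya \cite{Pr} proved overcrowding estimates. There are related results for zero hypersurfaces \cite{Zr,SZZ,DLM,Pr}.

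Much less is known for the isolated solutions of $m\ge2$ equations in $m$ unknowns, such as the critical points of a random field. Finiteness of the third moment of the number of critical points was proved by Beliaev, McAuley and Muirhead \cite{BMM}. Finiteness of all moments, for zeros and for critical points, is due to Gass and Stecconi \cite{GS} and to Ancona and Letendre \cite{AL}. Cumulant asymptotics and central limit theorems are obtained in \cite{AGLS,Guo}. The moment bounds give tails that decay faster than any power. To our knowledge, the true order of the tail has remained open, as have the finiteness of exponential moments and the analogue of \cite{BDFZ}.

The obstacle is that Jensen's formula has no counterpart for systems. Cornalba and Shiffman \cite{CS} showed that the growth of an entire map $\C^2\to\C^2$ does not control its number of isolated zeros. The Offord--Sodin estimate is also false for general Gaussian systems, see Example \ref{ex:lac}.

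We answer these three questions for a class of analytic fields that contains the Bargmann--Fock field. Our starting point is the method of Drewitz, Liu and Marinescu \cite[\S\S3.2--3.3]{DLM}, which builds on Shiffman, Zelditch and Zrebiec \cite{SZZ}. They evaluate a random section on a lattice, bound the covariance matrix of the values from below, and deduce an upper bound for the joint density. For non-Gaussian coefficients the last step uses the Cauchy--Binet formula. Being of size $e^{-L}$ at $k$ lattice points then has probability at most $e^{-ckL}$.

An overcrowded system need not be small on any fixed lattice. We therefore apply the density bound \emph{at the zeros themselves}. The main new step is to show that, however the nearly degenerate zeros are arranged, a fixed proportion of them has a covariance matrix good enough to replace the lattice.

\subsection{Analytic setting: spaces of entire functions}
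Fix $m\ge1$ and $\alpha\in(1,\infty]$. Set $\beta=\alpha/(\alpha-1)$, with $\beta=1$ if $\alpha=\infty$. Let $\varrho$ be an even measurable function on $\R^m$ such that, for some $b\ge1$,
\begin{equation}\label{eq:spec}
\begin{aligned}
b^{-1}e^{-b|\xi|^\alpha}&\le\varrho(\xi)\le b\,e^{-|\xi|^\alpha/b}&&\text{if }\alpha<\infty,\\
b^{-1}\mathbf 1_{\{|\xi|\le1/b\}}&\le\varrho(\xi)\le b\,\mathbf 1_{\{|\xi|\le b\}}&&\text{if }\alpha=\infty.
\end{aligned}
\end{equation}
Let $H$ be the Hilbert space of entire functions on $\C^m$ of the form
\[
h(z)=\int_{\R^m}e^{iz\cdot\xi}\,\hat h(\xi)\,d\xi,\qquad
\|h\|^2=\int\frac{|\hat h|^2}{\varrho}\,d\xi<\infty,
\]
where $\hat h=0$ on $\{\varrho=0\}$. Since $\varrho$ is even, $H$ has an orthonormal basis $(S_j)$ of functions that are real on $\R^m$.

We write $B_R$ for the open ball of radius $R$ about $0$, $|U|$ for the volume of $U$, and $Q_\nu=\nu+[0,1)^m$ for $\nu\in\Z^m$. The positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $m,\alpha,b$.

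\subsection{Probabilistic setting}
If the $\eta_j$ are independent standard real Gaussians, then $\sum_j\eta_jS_j$ is almost surely entire. On $\R^m$ it is the centered stationary Gaussian field with spectral density $\varrho$. We treat two cases together.
\begin{itemize}
\item[(Z)] \emph{Common zeros.} Here $f=(f_1,\dots,f_m)$ consists of $m$ independent copies of the field. We set $\cH=H^m$ and $F_h=h$ for $h\in\cH$.
\item[(C)] \emph{Critical points.} Here $f$ is one copy of the field. We set $\cH=H$ and $F_h=\nabla h$.
\end{itemize}
In both cases we put $F=F_f$ and $J=\det DF$. For $U\subset\R^m$, let $\cN(U)$ be the number of zeros of $F$ in $U$.

\begin{example}[Bargmann--Fock field]\label{ex:BF}
The covariance $e^{-|x-x'|^2/2}$ corresponds to $\alpha=\beta=2$. This field is the local limit of Kostlan polynomials.
\end{example}

\begin{example}[Band-limited field]
The indicator function of a ball centered at $0$ satisfies \eqref{eq:spec} with $\alpha=\infty$. This field is the local limit of random sums of all Laplace eigenfunctions below a given energy.
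\end{example}

\subsection{Main results for stationary fields}
The first result gives the order of the overcrowding probability, uniformly in the radius.

\begin{theorem}\label{thm:over}
In both cases there are $c,C>0$ such that, for all $R\ge1$ and $N\ge CR^{m\beta}$,
\[
\exp\Big(-CN^{1+\frac1m}\log\frac N{R^{m\beta}}\Big)
\le\PP\big(\cN(B_R)\ge N\big)\le
\exp\Big(-cN^{1+\frac1m}\log\frac N{R^{m\beta}}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:mom}
Let $U\subset\R^m$ be bounded, open and nonempty. Then $\E e^{t\cN(U)}<\infty$ for every $t>0$, so the law of $\cN(U)$ is determined by its moments. Moreover,
\[
\big(\E\,\cN(U)^k\big)^{1/k}\asymp\Big(\frac k{\log k}\Big)^{\frac m{m+1}}\qquad(k\to\infty),
\]
with constants depending on $U$.
\end{corollary}

By stationarity, $\E\,\cN(U)=\varpi|U|$ for a constant $\varpi<\infty$. The second result is a multidimensional counterpart of \cite{BDFZ}.

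\begin{theorem}\label{thm:conc}
In both cases, for every $\delta>0$ there is $c_\delta>0$ such that, for all large $R$,
\[
\PP\Big(\Big|\frac{\cN(B_R)}{|B_R|}-\varpi\Big|>\delta\Big)\le e^{-c_\delta R^m}.
\]
\end{theorem}

We do not identify the leading constant in Theorem \ref{thm:over}. Singular spectral measures, such as that of Berry's monochromatic wave, are not covered.

\subsection{Intermediate results: an approach to Theorem \ref{thm:over}}
We measure the size of an entire function $h$ near $Q_\nu$ by
\[
Y_\nu(h)^2=\int_{\C^m}|h(z)|^2\,e^{-2a_1|\im z|^\beta}(1+|\re z-\nu|)^{-2m}\,dz.
\]
Here $dz$ is Lebesgue measure and $a_1$ is the constant of Lemma \ref{lem:norm}. For $L\ge1$, call a zero $\zeta\in Q_\nu$ of $F$ \emph{$L$-regular} if
\[
|J(\zeta)|\ge e^{-L}\qquad\text{and}\qquad Y_\nu(f)\le e^L.
\]
Let $\cZ_L\subset\R^m$ be the set of $L$-regular zeros. It increases with $L$.

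Regular zeros obey a deterministic bound. It is a variant of the coarse B\'ezout theorem of Buhovsky, Polterovich, Polterovich, Shelukhin and Stojisavljevi\'c \cite{BPPSS}.

\begin{proposition}\label{prop:bez}
If $B\subset\R^m$ is a ball of radius $R\ge1$ and $L\ge(eR)^\beta$, then
\[
\#(\cZ_L\cap B)\le C\Big(\frac L{\log(L/R^\beta)}\Big)^m.
\]
In particular, $\#(\cZ_L\cap Q_\nu)\le CL^m$ for all $\nu$ and all $L\ge1$.
\end{proposition}

For fixed $x_1,\dots,x_k\in\R^m$, let $\Gamma(x_1,\dots,x_k)$ be the covariance matrix of the vector $(F(x_1),\dots,F(x_k))\in\R^{mk}$. Thus $\Gamma$ is a deterministic function. The next statement holds for each realization of $f$ and supplies our sample points.

\begin{theorem}\label{thm:select}
There are $C_1,L_1\ge1$ with the following property. Let $L\ge L_1$ and $k\ge1$. Every finite set $Z\subset\cZ_{2L}$ with $\#Z>C_1(k-1)$ contains distinct points $\zeta_1,\dots,\zeta_k$ such that
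\[
\det\Gamma(\zeta_1,\dots,\zeta_k)>e^{-kL}.
\]
\end{theorem}

Together with the density bound, this shows that each zero which is not $L$-regular costs a factor $e^{-cL}$ in probability.

\begin{theorem}\label{thm:irreg}
Let $U_L(R)$ be the number of zeros of $F$ in $B_R\setminus\cZ_L$. There are $c,C,L_2>0$ such that, for $R\ge1$ and $L\ge L_2$,
\[
\E\exp\big(cL\,U_L(R)\big)\le\exp\big(CR^me^{-L/4}\big).
\]
\end{theorem}

\subsection{Random entire maps}
Let $\K=\R$ or $\C$. Consider the map $F=(F_1,\dots,F_m)$ given by
\begin{equation}\label{eq:weyl}
F_i(z)=\sum_{\gamma\in\Z_{\ge0}^m}\eta_{i,\gamma}\frac{z^\gamma}{\sqrt{\gamma!}}.
\end{equation}
The coefficients are independent and $\K$-valued. In the spirit of \cite{DLM}, we assume that
\begin{itemize}
\item each $\eta_{i,\gamma}$ has a density on $\K$ bounded by $M_0$;
\item $\E|\eta_{i,\gamma}|^n\le C_0n^n$ for all integers $n\ge1$.
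\end{itemize}
Let $n_F(R)$ be the number of zeros of $F$ in the ball $B_R\subset\K^m$.

\begin{theorem}\label{thm:entire}
There are $c,C>0$, depending on $m,M_0,C_0$, such that for $R\ge1$ and integers $N\ge CR^{2m}$,
\[
\PP\big(n_F(R)\ge N\big)\le\exp\Big(-cN^{1+\frac1m}\log\frac N{R^{2m}}\Big).
\]
For standard Gaussian coefficients the reverse inequality holds with $C$ in place of $c$.
\end{theorem}

For $\K=\C$, this extends the order of decay in Krishnapur's theorem to every dimension.

\subsection{Organization of the paper}
Section \ref{sec:det} contains the analytic estimates and the proofs of Proposition \ref{prop:bez} and Theorem \ref{thm:select}. In Section \ref{sec:prob} we prove Theorem \ref{thm:irreg} and then the main results for stationary fields. Section \ref{sec:entire} treats random entire maps.

\section{Estimates on the covariance kernel}\label{sec:det}

\subsection{Weighted norms}
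For $t>0$ and $h$ entire, set $\|h\|_t^2=\int_{\C^m}|h|^2e^{-2t|\im z|^\beta}dz$.

\begin{lemma}\label{lem:norm}
There are $0<a_0<a_1$ such that the following hold.
\begin{enumerate}
\item If $h$ is entire and $\|h\|_{a_0}<\infty$, then $h\in H$ and $\|h\|\le C\|h\|_{a_0}$.
\item We have $\sum_\nu Y_\nu(h)^2\le C\|h\|^2$ for $h\in\cH$, and $\E\,Y_\nu(f)^2\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W_t(\xi)=\int_{\R^m}e^{-2y\cdot\xi-2t|y|^\beta}dy$. If $\|h\|_t<\infty$, the sub-mean value inequality shows that $\int|h(x+iy)|^2dx$ is locally bounded in $y$. By the Paley--Wiener theorem for tubes, $h$ is the Fourier--Laplace transform of a function $\hat h$. For such $h$, and for $h\in H$, Plancherel's theorem gives
\[
\|h\|_t^2=(2\pi)^m\int|\hat h|^2W_t\,d\xi.
\]
Also $\sum_\nu Y_\nu(h)^2\le C\|h\|_{a_1}^2$, and each component of $f(x+iy)$ has second absolute moment $\int e^{-2y\cdot\xi}\varrho\,d\xi$. It therefore suffices to arrange that $W_{a_0}\ge c/\varrho$, and that $W_{a_1}\varrho$ is bounded and integrable.

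If $\alpha=\infty$, take $a_0=1/b$ and $a_1=b+1$. Then $W_{a_0}\ge W_{a_0}(0)$ everywhere, $W_{a_0}=\infty$ for $|\xi|>1/b$, and $W_{a_1}$ is bounded for $|\xi|\le b$.

Let $\alpha<\infty$. For large $a_1$, Young's inequality gives $W_{a_1}\le Ce^{|\xi|^\alpha/(2b)}$. Integrating only over the unit ball about $y=-b|\xi|^{\alpha-2}\xi$, we get
\[
W_{a_0}(\xi)\ge c\exp\big((2b-2a_0(2b)^\beta)|\xi|^\alpha\big).
\]
This is at least $ce^{b|\xi|^\alpha}$ if $a_0$ is small.
\end{proof}

We record three facts. First, Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
\big(|h|+|F_h|+|DF_h|+|D^2F_h|\big)(z)\le C\,Y_\nu(h)\,(1+|\re z-\nu|)^me^{C|\im z|^\beta}.
\end{equation}

Second, let $\Lambda\subset\Z^m$ be finite. By Lemma \ref{lem:norm}, $\sum_{\nu\in\Lambda}Y_\nu(f)^2$ is a nonnegative Gaussian quadratic form with eigenvalues $\lambda_i\le C$ and trace at most $C\#\Lambda$. Hence
\begin{equation}\label{eq:quad}
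\E\exp\Big(t\sum_{\nu\in\Lambda}Y_\nu(f)^2\Big)=\prod_i(1-2t\lambda_i)^{-1/2}\le e^{Ct\#\Lambda}
\qquad(0\le t\le c).
\end{equation}

Third, the function $\sinc w=(\sin w)/w$ satisfies $|\sinc w|\le2e^{|\im w|}/(1+|w|)$. Let $q=m^2+2m$ and $\chi(z)=\prod_i\sinc(\theta z_i)^q$, with $\theta>0$ small and fixed. Then
\begin{equation}\label{eq:chi}
\chi(0)=1,\qquad|\chi(z)|\le Ce^{\frac{a_0}2|\im z|^\beta}(1+|z|)^{-q}.
\end{equation}

\subsection{Interpolation at the zeros}
The classical Bezoutian determinant provides Lagrange functions for the zeros of $F$.

\begin{lemma}\label{lem:lag}
For each $\zeta\in\cZ_L$ there is an entire function $\ell_\zeta$ that equals $1$ at $\zeta$, vanishes at all other zeros of $F$, and satisfies
\[
|\ell_\zeta(z)|\le e^{C(L+|\im z|^\beta)}(1+|z-\zeta|)^{-2m}.
\]
\end{lemma}

\begin{proof}
Let $A_\zeta(z)=\int_0^1DF(\zeta+t(z-\zeta))\,dt$, so that $F(z)=A_\zeta(z)(z-\zeta)$. Then $A_\zeta$ is singular at every other zero of $F$, while $\det A_\zeta(\zeta)=J(\zeta)$. Set
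\[
\ell_\zeta(z)=\chi(z-\zeta)\,\frac{\det A_\zeta(z)}{J(\zeta)}.
\]
By \eqref{eq:cauchy}, $|\det A_\zeta(z)|\le Ce^{mL+C|\im z|^\beta}(1+|z-\zeta|)^{m^2}$. Now apply \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bez}]
We may assume that $n=\#(\cZ_L\cap B)\ge2$. Let $r\ge1$ be any integer with $r^m<n$, and take $r^m+1$ of these zeros. Vanishing to order $r$ at a point imposes at most $r^m$ linear conditions. So some combination $u=\sum c_\zeta\ell_\zeta$ with $\max|c_\zeta|=1$ vanishes to order $r$ at the center of $B$. Note that $u(\zeta)=c_\zeta$.

On the concentric complex ball of radius $\rho=L^{1/\beta}\ge eR$ we have $|u|\le2r^me^{CL}$. The Schwarz lemma gives
\[
1\le2r^me^{CL}(R/\rho)^r\le Ce^{CL}(R/\rho)^{r/2}.
\]
Thus $r\le CL/\log(L/R^\beta)$. For the largest such $r$ we have $n\le(r+1)^m$, which proves the bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:select}}
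We use the following form of the Ohsawa--Takegoshi theorem \cite{OT}. If $\psi$ is plurisubharmonic on $\C^m$ and $\psi(\zeta)=0$, then there is an entire function $g$ with
\begin{equation}\label{eq:OT}
g(\zeta)=1,\qquad\int_{\C^m}|g|^2e^{-\psi}(1+|z-\zeta|)^{-4m}\,dz\le C_m,
\end{equation}
where $C_m$ depends only on $m$. Indeed, their theorem extends a function from a hyperplane $\{z_i=\zeta_i\}$ at the cost of an absolute constant and the weight $(1+|z_i-\zeta_i|^2)^{-2}$. Applying it $m$ times gives \eqref{eq:OT}.

The next lemma uses a device that goes back to Bombieri \cite{Bo}. One first finds an auxiliary function with zeros of high order by counting dimensions. One then uses a small power of it as the weight in an $L^2$ estimate.

\begin{lemma}\label{lem:root}
Let $Z,S\subset\C^m$ be finite, and let $r\ge1$ be an integer with $r^m\#S<\#Z$. Let $\ell_\zeta$, $\zeta\in Z$, be entire functions with $\ell_\zeta(\zeta')=\delta_{\zeta\zeta'}$ on $Z$. Suppose that $\sum_\zeta|\ell_\zeta|\le e^p$ for a continuous function $p$, and put $\kappa=(m+1)/r$. Then there are $\zeta\in Z\setminus S$ and an entire function $g$ such that
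\[
g(\zeta)=1,\qquad g=0\text{ and }\nabla g=0\text{ on }S,\qquad
\int_{\C^m}\frac{|g|^2e^{-2\kappa p}}{(1+|z-\zeta|)^{4m}}\,dz\le C_m.
\]
\end{lemma}

\begin{proof}
Choose $u=\sum c_\zeta\ell_\zeta$ with $\max|c_\zeta|=1$ that vanishes to order $r$ at every point of $S$. Choose $\zeta\in Z$ with $|u(\zeta)|=1$, so that $\zeta\notin S$. Apply \eqref{eq:OT} with $\psi=2\kappa\log|u|$. The integral bound follows from $\psi\le2\kappa p$.

Near $s\in S$, the weight $e^{-\psi}$ is at least a positive multiple of $|z-s|^{-2m-2}$. Since the integral in \eqref{eq:OT} is finite, $g$ vanishes to order two at $s$.
\end{proof}

Now let $Z\subset\cZ_{2L}$ be finite. Each unit cube contains at most $CL^m$ points of $Z$, so Lemma \ref{lem:lag} gives
\[
\sum_{\zeta\in Z}|\ell_\zeta|\le e^p,\qquad p(z)=C_2(L+|\im z|^\beta),
\]
with $C_2$ independent of $Z$ and $L$. Fix $r$ so large that $\kappa C_2\le\min\{a_0/2,\,1/(4m)\}$, and set $C_1=r^m$.

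Suppose that $j\le k$ and that $S=\{\zeta_1,\dots,\zeta_{j-1}\}$ has been chosen. Since $r^m\#S<\#Z$, Lemma \ref{lem:root} provides a point $\zeta_j$ and a function $g$. For a unit vector $v\in\R^m$, define
\[
h_v(z)=g(z)\chi(z-\zeta_j)\,v\ \ \text{in case (Z)},\qquad
h_v(z)=g(z)\chi(z-\zeta_j)\,v\cdot(z-\zeta_j)\ \ \text{in case (C)}.
\]
In both cases $F_{h_v}(\zeta_j)=v$ and $F_{h_v}=0$ on $S$. By Lemma \ref{lem:norm}, \eqref{eq:chi} and $q\ge2m+1$,
\[
\|h_v\|^2\le C\int_{\C^m}\frac{|g|^2e^{-a_0|\im z|^\beta}}{(1+|z-\zeta_j|)^{4m}}\,dz
\le Ce^{2\kappa C_2L}\le Ce^{L/(2m)}.
\]

Regard the points as fixed, and let $\tilde f$ be an independent copy of $f$. For $w_i\in\R^m$, consider the functional
\[
\lambda(h)=v\cdot F_h(\zeta_j)-\sum_{i<j}w_i\cdot F_h(\zeta_i)
\]
on $\cH$. As $\lambda(h_v)=1$, the variance of $\lambda(\tilde f)$ is $\|\lambda\|^2\ge\|h_v\|^{-2}$. Minimize over the $w_i$. It follows that the conditional covariance of $F_{\tilde f}(\zeta_j)$, given the values on $S$, is at least $ce^{-L/(2m)}\,\mathrm{Id}$. Its determinant is at least $c^me^{-L/2}$, which exceeds $e^{-L}$ for $L\ge L_1$. Since $\det\Gamma(\zeta_1,\dots,\zeta_k)$ is the product of these $k$ determinants, the theorem follows.\qed

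\section{Proofs of the results for stationary fields}\label{sec:prob}

\subsection{Joint densities and nearly degenerate zeros}
We need only the elementary half of the Kac--Rice formula (cf.\ \cite{AW}).

\begin{lemma}\label{lem:kac}
Let $O\subset\R^n$ be bounded and open, and let $G:O\to\R^n$ be a random $C^1$ map. Suppose that $G(x)$ has a density bounded by $M$ for every $x\in O$. Then, with $1/0=\infty$,
\[
\E\sum_{G(\zeta)=0}|\det DG(\zeta)|^{-1}\le M|O|.
\]
\end{lemma}

\begin{proof}
Let $X_s=|\{x\in O:|G(x)|<s\}|/|B_s|$. By Fubini's theorem, $\E X_s\le M|O|$. Near a zero $\zeta$, substitute $x=\zeta+sw$. Since $G(\zeta+sw)/s\to DG(\zeta)w$, Fatou's lemma shows that any neighborhood of $\zeta$ contributes at least $|\det DG(\zeta)|^{-1}$ to $\liminf_{s\to0}X_s$. So every finite partial sum is at most $\liminf X_s$. A second use of Fatou's lemma finishes the proof.
\end{proof}

The vector $F(x)$ is a nondegenerate Gaussian whose law does not depend on $x$. Hence $J\neq0$ at all real zeros almost surely. Every such zero therefore lies in $\cZ_L$ for $L$ large enough. Define
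\[
V_L=\#\{\zeta\in\cZ_{2L}\cap B_R:\ |J(\zeta)|<e^{-L}\}.
\]

\begin{proposition}\label{prop:poisson}
For $L\ge L_1$ and $k\ge1$,
\[
\PP\big(V_L>C_1(k-1)\big)\le\frac{(|B_R|e^{-L/2})^k}{k!}.
\]
\end{proposition}

\begin{proof}
Let $O=\{x\in B_R^k:\det\Gamma(x)>e^{-kL}\}$. This set is deterministic, open and invariant under permutations. For $x\in O$, the Gaussian vector $G(x)=(F(x_1),\dots,F(x_k))$ has density at most $e^{kL/2}$.

If $V_L>C_1(k-1)$, apply Theorem \ref{thm:select} to the zeros counted by $V_L$. Permuting the $k$ selected points gives $k!$ zeros of $G$ in $O$, each with $|\det DG|<e^{-kL}$. By Lemma \ref{lem:kac},
\[
k!\,e^{kL}\,\PP\big(V_L>C_1(k-1)\big)\le e^{kL/2}|B_R|^k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:irreg}}
Proposition \ref{prop:poisson} bounds the probability that $\lceil V_L/C_1\rceil\ge k$. Consequently
\[
\E\exp\Big(\frac{LV_L}{4C_1}\Big)\le\sum_{k\ge0}e^{kL/4}\frac{(|B_R|e^{-L/2})^k}{k!}=\exp\big(|B_R|e^{-L/4}\big).
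\]
Apply this at the levels $2^jL$, $j\ge0$, and use H\"older's inequality with exponents $2^{j+1}$. This yields
\begin{equation}\label{eq:holder}
\E\exp\Big(\frac L{8C_1}\sum_{j\ge0}V_{2^jL}\Big)\le\exp\big(|B_R|e^{-L/4}\big).
\end{equation}

Let $\Lambda$ index the cubes that meet $B_R$. A zero in $B_R\setminus\cZ_L$ belongs to $\cZ_{2^{j+1}L}\setminus\cZ_{2^jL}$ for some $j\ge0$. Either it is counted by $V_{2^jL}$, or it lies in a cube with $Y_\nu(f)>e^{2^jL}$. By Proposition \ref{prop:bez}, the number of zeros of the second kind is at most
\[
\sum_{j\ge0}\sum_{\nu\in\Lambda}C(2^jL)^me^{-2^{j+1}L}\,Y_\nu(f)^2.
\]
Therefore
\[
U_L(R)\le\sum_{j\ge0}V_{2^jL}+Ce^{-L}\sum_{\nu\in\Lambda}Y_\nu(f)^2.
\]
Take $c=1/(16C_1)$ and apply the Cauchy--Schwarz inequality. The first factor is bounded by \eqref{eq:holder}. The second is bounded by \eqref{eq:quad} with $t=CLe^{-L}$, which is admissible and at most $e^{-L/4}$ for large $L$. As $\#\Lambda\le CR^m$, the theorem follows.\qed

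\subsection{Proof of Theorem \ref{thm:over}}\label{ss:over}
\emph{Step 1: the upper bound.} Set
\begin{equation}\label{eq:L}
u=N/R^{m\beta},\qquad L=c_0N^{1/m}\log u.
\end{equation}
We first choose $c_0$ small, and then require $u$ to be large. If $c_0\log u\ge1$, then $L\ge N^{1/m}=u^{1/m}R^\beta$. Proposition \ref{prop:bez} gives
\[
\#(\cZ_L\cap B_R)\le C(mc_0)^mN\le N/2.
\]
By Theorem \ref{thm:irreg} and Markov's inequality,
\[
\PP\big(\cN(B_R)\ge N\big)\le\PP\big(U_L(R)\ge N/2\big)\le\exp\big(-cLN/2+CR^m\big).
\]
Since $R^m\le N$ and $L$ is large, this is the required bound.

\smallskip
\emph{Step 2: a function with many stable zeros.} Put
\[
D=\lceil N^{1/m}\rceil+1,\qquad\rho=D^{1/\beta},\qquad\lambda=\log(\rho/R).
\]
For large $u$ we have $\rho\ge4R$ and $\lambda\asymp\log u$. Let $R'=R/(2m)$ and $t_j=jR'/D$ for $0\le j\le D$. With $\theta\in(0,1]$ small and fixed, define
\[
\sigma(t)=\sinc(\theta t/\rho),\qquad P(t)=\sigma(t)^{D+2}\prod_{j=0}^D\frac{t-t_j}\rho.
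\]
On $[0,R']$ we have $\sigma\ge1/2$. At the midpoint $t$ of $[t_j,t_{j+1}]$,
\[
\prod_{i=0}^D|t-t_i|\ge\Big(\frac{R'}{2D}\Big)^{D+1}(j+1)!\,(D-j)!\ge\Big(\frac{R'}{4e}\Big)^{D+1}.
\]
So the values of $P$ at the $D$ midpoints alternate in sign and have modulus at least $e^{-CD\lambda}$.

For complex $t$ we have $D|\im t|/\rho\le D+|\im t|^\beta$, and hence
\begin{equation}\label{eq:P}
|P(t)|+|\sigma(t)|\le C^De^{3\theta|\im t|^\beta}(1+|t|/\rho)^{-1}.
\end{equation}
In case (Z) let $h_i(z)=P(z_i)\prod_{l\ne i}\sigma(z_l)$. In case (C) let $h(z)=\prod_iP(z_i)$. If $3m\theta\le a_0/2$, then \eqref{eq:P} and Lemma \ref{lem:norm} give $\|h\|\le C^D$. Divide $h$ by this bound, so that $\|h\|\le1$.

There is now $\tau=e^{-CD\lambda}$ such that $\cN(B_R)\ge N$ whenever every component of $f-h$ is bounded by $\tau$ on $B_R$. In case (Z), the midpoints determine $(D-1)^m$ cubes. On each of them $f_i$ has strictly opposite signs on the two faces orthogonal to the $i$-th axis. The Poincar\'e--Miranda theorem gives a zero inside each cube. In case (C), the points $t_j$ determine $D^m$ cubes. The function $h$ vanishes on their boundaries, and $|h|\ge3\tau$ at their centers. So $f$ has a local extremum inside each cube.

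\smallskip
\emph{Step 3: the lower bound.} We use two standard Gaussian inequalities \cite{Bog}. The first is the Cameron--Martin bound $\PP(f-h\in A)\ge e^{-\|h\|^2/2}\PP(f\in A)$ for symmetric sets $A$. The second is \v Sid\'ak's inequality $\PP(\bigcap_i\{|X_i|\le s_i\})\ge\prod_i\PP(|X_i|\le s_i)$ for centered, jointly Gaussian $X_i$.

Expand a component of $f$ as $\sum c_\gamma z^\gamma$. By \eqref{eq:cauchy} on the polydisc of radius $\rho$, the standard deviation of $c_\gamma$ is at most $e^{CD}\rho^{-|\gamma|}$. If $|c_\gamma|\le2^{-m}\tau(2R)^{-|\gamma|}$ for all $\gamma$, then this component is bounded by $\tau$ on $B_R$. Since $\rho/(2R)\ge e^{\lambda/2}$, this event has probability at least
\[
\prod_\gamma\PP\big(|\eta|\le e^{\lambda(|\gamma|/2-C_3D)}\big),
\]
where $\eta$ is a standard Gaussian and $C_3$ is a constant.

There are at most $CD^m$ factors with $|\gamma|\le4C_3D$, and each is at least $e^{-CD\lambda}$. The product of the others is at least $\prod_\gamma\PP(|\eta|\le e^{|\gamma|/4})>0$. By independence of the components and the Cameron--Martin bound,
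\[
\PP\big(\cN(B_R)\ge N\big)\ge\exp(-CD^{m+1}\lambda).
\]
This completes the proof.\qed

\begin{proof}[Proof of Corollary \ref{cor:mom}]
The set $U$ lies in a ball, and finitely many translates of $U$ cover $B_1$. By stationarity and Theorem \ref{thm:over},
\[
-\log\PP(\cN(U)\ge N)\asymp N^{1+1/m}\log N\qquad(N\to\infty).
\]
This gives all exponential moments. Let $n_k=(k/\log k)^{m/(m+1)}$. For large $k$ we obtain $\PP(\cN(U)\ge n_k)\ge e^{-Ck}$, and $\PP(\cN(U)\ge sn_k)\le e^{-csk}$ for $s\ge1$. These imply the lower and the upper moment bound, respectively.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conc}}
With Theorem \ref{thm:irreg} at hand, we can follow the stability argument of Nazarov and Sodin \cite{NS}. Write $\cN_R(f)$ for the number of zeros of $F_f$ in $B_R$, and fix $\delta>0$. By Theorem \ref{thm:irreg}, we can fix $L=L(\delta)$ so that the event
\[
\mathcal G=\{U_L(R)\le\delta R^m\}
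\]
has probability at least $1-e^{-R^m}$ for all $R\ge1$.

Let $\zeta\in\cZ_L\cap Q_\nu$. By \eqref{eq:cauchy}, $DF$ and $D^2F$ are bounded by $Ce^L$ on $B(\zeta,1)$. So the least singular value of $DF(\zeta)$ is at least $s=ce^{-mL}$. Moreover, there is $d=d(L)\in(0,1/2)$ such that
\[
|F(x)-DF(\zeta)(x-\zeta)|\le\tfrac s2|x-\zeta|\qquad\text{for }|x-\zeta|\le2d.
\]
In particular the balls $B(\zeta,d)$, $\zeta\in\cZ_L$, are disjoint. Let $h\in\cH$ be real on $\R^m$. By \eqref{eq:cauchy} there is $\tau=\tau(L)>0$ such that $Y_\nu(h)\le\tau$ implies $|F_h|<sd/2$ on $B(\zeta,1)$. In that case $F+F_h$ has a zero in $B(\zeta,d)$, by homotopy invariance of the degree.

Suppose that $\|h\|^2\le\varepsilon R^m$. By Lemma \ref{lem:norm}, at most $C\varepsilon\tau^{-2}R^m$ cubes have $Y_\nu(h)>\tau$. At most $CR^{m-1}$ cubes meet $B_R\setminus B_{R-1}$. Each cube contains at most $CL^m$ regular zeros. Hence, for $\varepsilon=\varepsilon(\delta)$ small and $R$ large,
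\begin{equation}\label{eq:stab}
\cN_R(f+h)\ge\cN_R(f)-2\delta R^m\qquad\text{if }f\in\mathcal G\text{ and }\|h\|^2\le\varepsilon R^m.
\end{equation}

Gaussian concentration \cite{Le} states that $\PP(A)\PP(A')\le e^{-t^2/4}$ if no element of $A$ can be moved into $A'$ by adding a real $h\in\cH$ with $\|h\|\le t$. Let $\mu_R$ be a median of $\cN_R$. By \eqref{eq:stab}, this applies with $t^2=\varepsilon R^m$ to both pairs
\begin{align*}
A&=\mathcal G\cap\{\cN_R>\mu_R+2\delta R^m\},&A'&=\{\cN_R\le\mu_R\};\\
A&=\mathcal G\cap\{\cN_R\ge\mu_R\},&A'&=\{\cN_R<\mu_R-2\delta R^m\}.
\end{align*}
For large $R$ we obtain
\[
\PP\big(|\cN_R-\mu_R|>2\delta R^m\big)\le e^{-R^m}+6e^{-\varepsilon R^m/4}.
\]

Since $\delta$ was arbitrary, $(\cN_R-\mu_R)/R^m\to0$ in probability. These variables are bounded in $L^2$, by Corollary \ref{cor:mom}, stationarity and the triangle inequality over unit cubes. Thus $\E\cN_R-\mu_R=o(R^m)$, and we may replace the median by the mean $\varpi|B_R|$.\qed

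\section{Random entire maps}\label{sec:entire}

In this section $F$ is the map \eqref{eq:weyl}, $\beta=2$ and $d=\dim_\R\K$. Constants may depend on $m,M_0,C_0$. The role of $H$ is played by the Fock space. Its norm is given by $\|g\|^2=\pi^{-m}\int|g|^2e^{-|z|^2}dz$, and the functions $z^\gamma/\sqrt{\gamma!}$ form an orthonormal basis. Since $\sum_\gamma|(2z)^\gamma|^2/\gamma!=e^{4|z|^2}$, we have
\begin{equation}\label{eq:mono}
|z^\gamma|/\sqrt{\gamma!}\le2^{-|\gamma|}e^{2|z|^2}.
\end{equation}

For $x_1,\dots,x_k\in B_R\subset\K^m$, let $E$ be the $k\times\infty$ matrix $(x_j^\gamma/\sqrt{\gamma!})_{j,\gamma}$. The following lemma adapts the marginal density bound of \cite[\S3.2]{DLM} to infinitely many coefficients.

\begin{lemma}\label{lem:CB}
If $\det EE^*>0$, then $(F(x_1),\dots,F(x_k))$ has a density on $\K^{mk}$ bounded by
\[
M_0^{mk}\Big(\frac{(2^me^{2R^2})^k}{\det EE^*}\Big)^{dm}.
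\]
\end{lemma}

\begin{proof}
Let $I$ range over the sets of $k$ columns. The Cauchy--Binet formula gives $\det EE^*=\sum_I|\det E_I|^2$. Expanding the determinants and using \eqref{eq:mono}, we also get
\[
\sum_I|\det E_I|\le\prod_j\sum_\gamma|E_{j\gamma}|\le(2^me^{2R^2})^k.
\]
So some $I$ satisfies $|\det E_I|\ge(2^me^{2R^2})^{-k}\det EE^*$. Condition on all $\eta_{i,\gamma}$ with $\gamma\notin I$. The $m$ vectors $(F_i(x_j))_j$ are then independent, and each has density at most $M_0^k|\det E_I|^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
By Lemmas \ref{lem:kac} and \ref{lem:CB} with $k=1$, all zeros in $\K^m$ are almost surely nondegenerate. Choose $L$ as in \eqref{eq:L}. We may assume that $L\ge N^{1/m}\ge C_4R^2$, with $C_4$ as large as we wish.

Let $Y=\sum_{i,\gamma}2^{-|\gamma|}|\eta_{i,\gamma}|$. By Minkowski's inequality, $\E Y^N\le(CN)^N$. Hence
\begin{equation}\label{eq:Y}
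\PP(Y>e^L)\le(CNe^{-L})^N\le e^{-NL/2}.
\end{equation}
For $T\ge L$, let $\cZ_T$ now denote the set of zeros in $B_R$ with $|J|\ge e^{-T}$ if $Y\le e^L$, and the empty set otherwise. Define $V_T$ as before.

By \eqref{eq:mono} and Cauchy's estimates, $|DF(z)|\le CYe^{4|z|^2}$. For $\zeta\in\cZ_T$, the Lagrange functions $\ell_\zeta=\det A_\zeta/J(\zeta)$ therefore satisfy $|\ell_\zeta(z)|\le e^{C(T+|z|^2)}$. In particular they are bounded by $e^{CT}$ on the complex ball of radius $\sqrt T$ about $0$. This is all that the proof of Proposition \ref{prop:bez} uses. Thus $\#\cZ_T\le CT^m$, and $\#\cZ_L\le N/2$ as in Step 1 of Subsection \ref{ss:over}.

Apply Lemma \ref{lem:root} to the zeros counted by $V_T$, with $p=C_5(T+|z|^2)$. Fix $r$ so that $\kappa C_5\le1/(16m)$. The resulting function $g$ satisfies
\[
\|g\|^2\le CR^{4m}\int_{\C^m}\frac{|g|^2e^{-|z|^2/2}}{(1+|z-\zeta|)^{4m}}\,dz
\le CR^{4m}e^{T/(8m)}<e^{T/(4m)}.
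\]
If $V_T>r^m(k-1)$, we can select $k$ points successively in this way. At each step $g$ equals $1$ at the new point and $0$ at the earlier ones. So the new row of $E$ is at distance at least $\|g\|^{-1}$ from the span of the earlier rows. The selected tuple thus lies in
\[
O=\{x\in B_R^k:\ \det EE^*>e^{-kT/(4m)}\}.
\]

For $C_4$ large, Lemma \ref{lem:CB} bounds the joint density by $M_0^{mk}e^{dkT/3}$ on $O$. At the selected tuple, the real Jacobian has modulus $\prod_j|J(\zeta_j)|^d<e^{-dkT}$. As in Proposition \ref{prop:poisson}, Lemma \ref{lem:kac} gives
\[
\PP\big(V_T>r^m(k-1)\big)\le\frac{(|B_R|M_0^me^{-2dT/3})^k}{k!}\le\frac{e^{-kT/2}}{k!}.
\]
The derivation of \eqref{eq:holder} now yields $\E\exp(cL\sum_{j\ge0}V_{2^jL})\le e$. If $Y\le e^L$ and $n_F(R)\ge N$, then $\sum_jV_{2^jL}\ge N/2$. Markov's inequality and \eqref{eq:Y} give the upper bound.

Now let the coefficients be standard Gaussians. For $\K=\R$, the fields $e^{-|x|^2/2}F_i(x)$ are those of Example \ref{ex:BF}, so the lower bound follows from Theorem \ref{thm:over}.

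For $\K=\C$, take $D$, $\rho=\sqrt D$ and $\lambda$ as in Subsection \ref{ss:over}, and let $h_i=z_i^D/\sqrt{D!}$. Then $\|h_i\|=1$, and $|h|\ge(R/\sqrt{mD})^D\ge e^{-CD\lambda}$ on $\partial B_R$. The Taylor coefficients of $F_i$ have variance $1/\gamma!\le e^{mD}\rho^{-2|\gamma|}$. Apply Step 3 of that subsection to their real and imaginary parts. It shows that $|F-h|<|h|$ on $\partial B_R$ with probability at least $\exp(-CD^{m+1}\lambda)$. On this event Rouch\'e's theorem gives $D^m\ge N$ zeros in $B_R$, and they are almost surely distinct.
\end{proof}

We end by showing that analyticity and Gaussianity alone do not give exponential moments when $m\ge2$.

\begin{example}\label{ex:lac}
Let $F$ consist of $m$ independent copies of the entire function
\[
\eta_0+\sum_{j\ge0}\sum_{i=1}^m\eta_{ij}\frac{z_i^{2^j}}{(2^j)!},
\]
with independent standard complex Gaussian coefficients. For $n=2^l\ge2$, impose three conditions on these coefficients:
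\begin{itemize}
\item those of degree less than $n$ have modulus at most $(10m(l+1)\,n!)^{-1}$;
\item the $m\times m$ matrix of those of degree $n$ is entrywise within $1/(10m)$ of the identity;
\item those of degree $2^j>n$ have modulus at most $(j-l)/(10m)$.
\end{itemize}
This event has probability at least $\exp(-Cn\log^2n)$. On it, each component of $n!F-(z_1^n,\dots,z_m^n)$ has modulus less than $1/2$ on the closed unit polydisc. By Rouch\'e's theorem, $F$ has $N=n^m$ zeros there, and they are almost surely simple. The tail is thus at least $\exp(-CN^{1/m}\log^2N)$ along a sequence of $N$. So the number of zeros has no exponential moment.
\end{example}

\end{document}
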